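\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\ve}{\mathbf{e}_1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gmg}{\Gamma\backslash G}
\newcommand{\br}[1]{\langle #1\rangle}
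\newcommand{\vre}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Sharp error terms for lattice actions on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a lattice in $\SL(2,\R)$. We estimate the error in the asymptotic formula for the sum of a $\theta$-H\"older function over the points $\gamma\vu$, $\|\gamma\|\le T$, of an orbit in the plane. For every cocompact lattice, every norm and every $\vu$, the error is $O(T^{1-\kappa})$ with $\kappa=\min(\theta/2,\delta_\Gamma,1/3)$, where $\delta_\Gamma\le 1/2$ measures the spectral gap. Maucourant and Weiss had obtained $\kappa=\theta\delta_\Gamma/21$. The new exponent is best possible when $\theta\le 2/3$ or $\delta_\Gamma\le1/3$. The estimate is uniform under rescaling, and it extends to non-uniform lattices. For every lattice, every $\theta\in(0,1]$ and almost every $\vu$, we show that the exact exponent for the H\"older class is $\min(\theta/2,\delta_\Gamma)$.
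\end{abstract}

\maketitle

\section{Introduction and statement of the results}

For a non-amenable group preserving an infinite measure, the limiting distribution of individual orbits is known in few cases, and the true speed of convergence in fewer still. The basic example is a lattice $\Gamma$ in $G=\SL(2,\R)$ acting linearly on $\PP=\R^2\smallsetminus\{0\}$. This paper is about the speed of convergence in that example.

Let $\|\cdot\|$ be any norm on $\M_2(\R)$ and let $|\cdot|$ be the Euclidean norm on $\R^2$. For $\vu,\vv\in\PP$, denote by $\vv\star\vu$ the norm of the product of the column $\vv$ with the row $(-u_2,u_1)$. Put $\Gamma_T=\{\gamma\in\Gamma:\|\gamma\|\le T\}$ and, for a compactly supported $f:\PP\to\R$,
\[
E_{f,\vu}(T)=\sum_{\gamma\in\Gamma_T}f(\gamma\vu)-\frac{2T}{\mu(\gmg)}\int_\PP\frac{f(\vv)}{\vv\star\vu}\,d\vv ,
\]
where the Haar measure $\mu$ is normalized by \eqref{haar}. By the work of Ledrappier \cite{L}, Nogueira \cite{N1} and Gorodnik and Weiss \cite{GW}, $E_{f,\vu}(T)=o(T)$ when $f$ is continuous and $\Gamma\vu$ is dense.

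Let $\lambda_1>0$ be the bottom of the nonzero spectrum of the Laplacian on $\Gamma\backslash\mathbb H$, and define $\delta_\Gamma\in(0,1/2]$ by $\delta_\Gamma(1-\delta_\Gamma)=\min(\lambda_1,1/4)$. Using effective equidistribution of horocycles \cite{Bu,FF,St}, Maucourant and Weiss \cite{MW} proved a power saving. For cocompact $\Gamma$ and $\theta$-H\"older $f$ their bound is $O(T^{1-\theta\delta_\Gamma/21})$, which is at best $O(T^{41/42})$. Later papers treated other groups \cite{MS,P} and the approximation of a target by generic orbits \cite{K}, but we know of no better exponent for $E_{f,\vu}(T)$ in this generality.

As in \cite{MW}, let $r(f)$ and $R(f)$ be the minimum and the maximum of $|\vv|$ on $\supp f$, and let $D_0=\max(R(f)/|\vu|,\,|\vu|/r(f))$. For $\theta\in(0,1]$ set
\[
\|f\|_\theta=\sup|f|+\sup_{0<|\vv-\vw|\le|\vv|/2}\frac{|\vv|^\theta|f(\vv)-f(\vw)|}{|\vv-\vw|^\theta},
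\]
\[
\kappa_0=\min\Big(\frac\theta2,\ \delta_\Gamma\Big),\qquad
\kappa=\min\Big(\frac\theta2,\ \delta_\Gamma,\ \frac13\Big).
\]

\begin{thm}\label{thm:cocompact}
Let $\Gamma$ be a cocompact lattice and $\theta\in(0,1]$. There is $C>0$ such that for all $\vu\in\PP$, all compactly supported $\theta$-H\"older functions $f$ on $\PP$ and all $T\ge D_0$,
\[
|E_{f,\vu}(T)|\le C\|f\|_\theta\left[\Big(\frac{T R(f)}{|\vu|}\Big)^{1-\kappa}+\Big(\frac{R(f)}{|\vu|}\Big)^2\right].
\]
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.1]{MW}. If $\lambda_1\ge2/9$, the error for a fixed Lipschitz function is $O(T^{2/3})$. By Theorem \ref{thm:lower} below, $\kappa$ cannot be increased when $\theta\le2/3$ or $\delta_\Gamma\le1/3$.
\end{remark}

Since the bound is uniform in $\vu$, it applies to expanding and contracting targets.

\begin{cor}\label{cor:scaling}
Let $\Gamma,\vu,f$ be as in Theorem \ref{thm:cocompact} and let $-1<\alpha<1$. As $T\to\infty$,
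\begin{equation}\label{scaled}
\frac1{T^{1+\alpha}}\sum_{\gamma\in\Gamma_T}f\Big(\frac{\gamma\vu}{T^\alpha}\Big)
=\frac2{\mu(\gmg)}\int_\PP\frac{f(\vv)}{\vv\star\vu}\,d\vv+O\big(T^{-\kappa(1+\alpha)}+T^{\alpha-1}\big).
\end{equation}
\end{cor}

A non-uniform lattice has discrete orbits, so the estimate must depend on how the direction of $\vu$ is approximated by cusps. For each cusp choose a nonzero vector fixed by a corresponding unipotent element of $\Gamma$, and let $W$ be the union of the orbits of these vectors under $\pm\Gamma$. The cusps have disjoint horoball neighborhoods, which means that the vectors can be taken so long that
\begin{equation}\label{det}
|\det(\vw,\vw')|\ge1\qquad(\vw,\vw'\in W,\ \vw'\ne\pm\vw).
\end{equation}
For $\SL(2,\Z)$ we take the primitive integer vectors. The \emph{height} of $g\in G$ is
\[
Y(g)=\max\Big(1,\ \sup_{\vw\in W}|g^{-1}\vw|^{-2}\Big),
\]
and $Y=1$ if $\Gamma$ is cocompact. This function on $\gmg$ is comparable to the exponential of the hyperbolic distance to a base point. Let $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$, let $r_\vartheta$ be the rotation of angle $\vartheta$, and for $\vu=|\vu|r_\vartheta\ve$ put $\Psi(\vu)=r_\vartheta a_{2\log|\vu|}$, so that $\Psi(\vu)\ve=\vu$.

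\begin{thm}\label{thm:general}
Let $\Gamma$ be any lattice and $\theta\in(0,1]$. There is $C>0$ such that for all $\vu\in\PP$, all compactly supported $\theta$-H\"older functions $f$ on $\PP$ and all $T\ge D_0$,
\[
|E_{f,\vu}(T)|\le C\|f\|_\theta\left[\Big(\frac{T R(f)}{|\vu|}\Big)^{1-\kappa}\xi^\kappa+\Big(\frac{R(f)}{|\vu|}\Big)^2\right],
\]
where $\xi=Y\big(\Psi(\vu/|\vu|)\,a_{\log(T|\vu|/R(f))}\big)$.

The same holds for the indicator function of any compact convex subset of $\PP$, with $\|f\|_\theta$ replaced by $1$, and with $\kappa$ any fixed number such that $0<\kappa\le\delta_\Gamma$ and $\kappa<1/3$.
\end{thm}

\begin{remark}
For $\SL(2,\Z)$ one has $\delta_\Gamma=1/2$, so the exponent $\theta/48$ of \cite{MW} becomes $\min(\theta/2,1/3)$. Moreover $\xi$ is the height at a single time, where \cite{MW} uses the maximum over an interval of times. For $\SL(2,\Z)$, the supremum norm and the indicator function of a square, an error term better than that of \cite{MW} was found by Nogueira \cite{N2} by another method.
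\end{remark}

Recall that a real number $z$ is $\beta$-diophantine if $q^{\beta}|z-p/q|$ is bounded away from zero for integers $p$ and $q\ge1$.

\begin{cor}\label{cor:SL2Z}
Let $\Gamma=\SL(2,\Z)$, let $\vu$ have $\beta$-diophantine slope, and let $-\frac1{\beta-1}<\alpha<1$. Then \eqref{scaled} holds with the error term $O\big(T^{-2\kappa(\alpha+(1-\alpha)/\beta)}+T^{\alpha-1}\big)$.
\end{cor}

To discuss optimality, let $\cA=\{1/2\le|\vv|\le2\}$ and consider the discrepancy
\[
\cD_\theta(\vu,T)=\sup\big\{|E_{f,\vu}(T)|:\ \supp f\subset\cA,\ \|f\|_\theta\le1\big\}.
\]

\begin{thm}\label{thm:lower}
Let $\Gamma$ be any lattice and $\theta\in(0,1]$.
\begin{enumerate}
\item For every $\vu\in\PP$ there is $c>0$ such that $\cD_\theta(\vu,T)\ge cT^{1-\theta/2}$ for all $T\ge1$.
\item If $\delta_\Gamma<1/2$, then $\limsup_{T\to\infty}T^{\delta_\Gamma-1}\cD_\theta(\vu,T)>0$ for almost every $\vu$.
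\end{enumerate}
\end{thm}

Thus if $\Gamma$ is cocompact and $\theta\le\min(2/3,2\delta_\Gamma)$, the discrepancy of every orbit lies between two constant multiples of $T^{1-\theta/2}$ for all $T\ge1$. For typical initial points, or on average over $T$, the restriction $\kappa\le1/3$ disappears.

\begin{thm}\label{thm:typical}
Let $\Gamma$ be any lattice and $\theta\in(0,1]$.
\begin{enumerate}
\item For almost every $\vu\in\PP$,
\[
\limsup_{T\to\infty}\frac{\log\cD_\theta(\vu,T)}{\log T}=1-\kappa_0 .
\]
\item Suppose that $\log Y(\Psi(\vu)a_t)=o(t)$ as $t\to+\infty$, as is the case for every $\vu$ if $\Gamma$ is cocompact. For each $\vre>0$ there is $C>0$ such that for all $X\ge1$ and all $f$ supported in $\cA$,
\[
\Big(\frac1X\int_X^{2X}|E_{f,\vu}(T)|^2\,dT\Big)^{1/2}\le C\|f\|_\theta\,X^{1-\kappa_0+\vre}.
\]
\end{enumerate}
\end{thm}

For example, almost every orbit of $\SL(2,\Z)$ has error $O(T^{1/2+\vre})$ for all Lipschitz functions at once.

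\begin{remark}
We have not determined the best exponent in Theorem \ref{thm:cocompact} when both $\theta>2/3$ and $\delta_\Gamma>1/3$. It lies between $1/3$ and $\kappa_0$, and we expect it to be $\kappa_0$, up to an $\vre$. The number $1/3$ comes from the same balance as Selberg's error term $X^{2/3}$ in the hyperbolic circle problem (see \cite[Chapter 12]{I}, and \cite{CCLR} for the history). In that problem, analogues of Theorem \ref{thm:typical} are due to Chamizo \cite{Ch} for the mean square, and to Chatzakos and Dimakis \cite{CD} for almost every center; see also \cite{V}.
\end{remark}

The proofs start from Ledrappier's duality and the norm estimate of \cite{MW}. These turn the condition $\|\gamma\|\le T$ into a bound on a horocycle time, a bound which varies with the point $\gamma\vu$. In \cite{MW} it is made nearly constant by cutting the plane into thin annuli. We expand the cutoff in a Mellin integral instead. The oscillating sums which appear are controlled by the $L^2$ norm of a Poincar\'e series, in the spirit of Bernstein and Reznikov \cite{BR}. The main step, Proposition \ref{prop:variance}, bounds this norm by the square root of the number of terms, up to a spectral term which decays quickly with the radial frequency. No smoothness of the matrix norm is needed.

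\subsection{Notation}
We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$, and $A\asymp B$ if $A\ll B\ll A$. The constant $C$ may depend on $\Gamma$, the norm, the exponents $\theta,\kappa,\delta$, and fixed auxiliary functions and compact sets. It does not depend on $f$ or $\vu$ unless we say so. We put $\br t=1+|t|$. A \emph{dyadic} number is one of $1,2,4,\dots$. Throughout, $\delta$ is a fixed number with
\[
0<\delta\le\delta_\Gamma,\qquad\delta<1/2 .
\]

\section{Coordinates, heights and smooth sums}

\subsection{The setup}
Let $h_s=\left[\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right]$ and $\bar h_x=\left[\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right]$. An element of $G$ with positive upper left entry can be written uniquely as
\[
[x,\rho,s]=\bar h_x\,a_{2\log\rho}\,h_s=\begin{bmatrix}\rho&\rho s\\ \rho x&\rho xs+\rho^{-1}\end{bmatrix}.
\]
Its first column is $\vv=\rho(1,x)$. As in \cite{MW}, Haar measure is normalized by
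\begin{equation}\label{haar}
d\mu=d\vv\,ds=\rho\,dx\,d\rho\,ds .
\end{equation}
Functions of $(x,\rho,s)$ or of $(\vv,s)$ are regarded as functions on $G$, extended by zero. Note that
\begin{equation}\label{rescale}
a_{\log L}\,[x,\rho,s]\,a_{-\log N}=\big[x/L,\ \rho\sqrt{L/N},\ Ns\big],\qquad [x,\rho,s]^{\mathsf t}=[s,\rho,x].
\end{equation}
For a bounded Borel function $\Phi$ of compact support on $G$ put
\[
\cE(\Phi;y,z)=\sum_{\gamma\in\Gamma}\Phi(y^{-1}\gamma z)-\frac1{\mu(\gmg)}\int_G\Phi\,d\mu .
\]
This is a function on $\gmg$ in each of the variables $y$ and $z$.

\subsection{The height}
From the definition,
\begin{equation}\label{Ylip}
Y(gg')\ll\|g'\|^2\,Y(g).
\end{equation}
We use two standard consequences of the description of the cusps \cite[Chapter 2]{I}. First, $Y^c$ is integrable on $\gmg$ for $c<1$. Second, for compact $\Omega\subset G$ the number of $\gamma$ with $y^{-1}\gamma z\in\Omega$ is $O(Y(y))$, uniformly in $z$. By unfolding, the latter gives
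\begin{equation}\label{unfold}
\int_\Omega F(yg)\,d\mu(g)\ll Y(y)\int_{\gmg}F\,d\mu\qquad(F\ge0).
\end{equation}
It also shows that the sets $z^{-1}\gamma z\,\Omega$ cover each point $O(Y(z))$ times. A norm ball of radius $C\ge1$ has measure $O(C^2)$, so
\begin{equation}\label{count}
\#\{\gamma:\|z^{-1}\gamma z\|\le C\}\ll Y(z)\,C^2 .
\end{equation}
Finally, suppose that on the support of $\Phi$ the vector $\vv$ stays in a fixed compact subset of $\{v_1>0\}$ and $s$ stays in an interval $I$. Cutting $I$ into unit intervals and taking $y=e$, we get for every $g\in G$ the \emph{trivial bound}
\begin{equation}\label{trivial}
\sum_\gamma|\Phi(\gamma g)|+|\cE(\Phi;e,g)|\ll(1+|I|)\sup|\Phi| .
\end{equation}

The next lemma is a familiar non-divergence estimate.

\begin{lem}\label{lem:height}
Let $I$ be a fixed bounded interval. For $z\in G$ and $t\ge0$,
\[
\int_0^{2\pi}Y(zr_\vartheta a_{\pm t})^{1/2}d\vartheta+\int_IY(zh_\sigma a_{-t})^{1/2}d\sigma\ll Y(z)^{1/2}.
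\]
\end{lem}

\begin{proof}
By \eqref{det}, $z^{-1}W$ has $O(R^2)$ vectors of length at most $R$ when $R\ge1$. It has at most two vectors shorter than $1$, and these have length $Y(z)^{-1/2}$. Let $\vre<1$ and $\vw\in z^{-1}W$. The inequality $|a_{\mp t}r_{-\vartheta}\vw|\le\vre$ forces $|\vw|\le\vre e^{t/2}$, and confines $\vartheta$ to a set of measure $\ll\vre e^{-t/2}/|\vw|\le\vre^2/|\vw|^2$. Use the first of these bounds for $|\vw|\ge1$ and the second for $|\vw|<1$. Summing, the set of $\vartheta$ where $Y(zr_\vartheta a_{\pm t})\ge\vre^{-2}$ has measure $\ll\vre^2Y(z)$. This bounds the first integral.

For the second, write $h_\sigma=r_{-\arctan\sigma}\,b_\sigma$ with $b_\sigma$ lower triangular. Then $a_tb_\sigma a_{-t}$ is bounded, and \eqref{Ylip} reduces us to the first integral.
\end{proof}

\subsection{Smooth sums}
The only spectral input for our upper bounds is the rate of mixing \cite{Ra}; see also \cite{Ma}. Here $\|\cdot\|_{2,3}$ is the $L^2$ Sobolev norm of order three.

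\begin{thm}[Ratner]\label{thm:mixing}
For $F_1,F_2\in C^3_c(\gmg)$ and $g\in G$,
\[
\int_{\gmg}F_1(y)F_2(yg)\,d\mu(y)-\frac{\int F_1\,d\mu\int F_2\,d\mu}{\mu(\gmg)}\ll\|g\|^{-2\delta}\|F_1\|_{2,3}\|F_2\|_{2,3}.
\]
\end{thm}

\begin{lem}\label{lem:smooth}
There is an integer $n$ such that if $\Phi_0\in C_c^\infty(\M_2(\R))$ is supported in a fixed bounded set, $C\ge1$ and $\Phi(g)=\Phi_0(g/C)$, then
\[
\cE(\Phi;y,z)\ll\|\Phi_0\|_{C^n}\,Y(y)^{1/2}Y(z)^{1/2}\,C^{2-2\delta}.
\]
\end{lem}

\begin{proof}
Regard the sum of the squares of a basis of the Lie algebra as a distribution supported at $e$. It is invariant under inversion, and convolution with it is elliptic. Let $\Delta_1$ be a convolution power of it which is so high that it has a local fundamental solution of class $C^3$, and let $\Delta_0$ be the Dirac mass at $e$. Cutting off the fundamental solution gives $\phi_0,\phi_1\in C_c^3(G)$ with $\Delta_0=\phi_0*\Delta_0+\phi_1*\Delta_1$. Hence
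\[
\Phi=\sum_{i,j\in\{0,1\}}\phi_i*\Phi_{ij}*\check\phi_j,\qquad\Phi_{ij}=\Delta_i*\Phi*\Delta_j,\qquad\check\phi_j(g)=\phi_j(g^{-1}).
\]
Left and right invariant vector fields on $G$ are restrictions of linear vector fields on $\M_2(\R)$, which commute with dilations. So $\Phi_{ij}\ll\|\Phi_0\|_{C^n}$ for a suitable $n$, and $\Phi_{ij}$ is supported where $\|g\|\ll C$.

Put $P_{i,y}(q)=\sum_\gamma\phi_i(y^{-1}\gamma q)$. This sum has $O(Y(y))$ nonzero terms, so $\|P_{i,y}\|_{2,3}\ll Y(y)^{1/2}$ by the Cauchy--Schwarz inequality. Unfolding gives
\[
\sum_\gamma\Phi(y^{-1}\gamma z)=\sum_{i,j}\int_G\Phi_{ij}(g)\int_{\gmg}P_{i,y}(q)P_{j,z}(qg)\,d\mu(q)\,d\mu(g).
\]
Apply Theorem \ref{thm:mixing}. The main terms add up to $\mu(\gmg)^{-1}\int\Phi\,d\mu$, and the integral of $\|g\|^{-2\delta}$ over $\|g\|\ll C$ is $O(C^{2-2\delta})$.
\end{proof}

\section{The variance estimate}

Let $\Lambda\ge1$. An \emph{amplitude of frequency $\Lambda$} is a smooth function $A$ on $\R^3$, supported in $[-1,1]\times[\frac14,4]\times[-1,1]$, such that
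\[
|\partial_1^i\partial_2^j\partial_3^kA|\le c_{ijk}\Lambda^k\qquad(i,j,k\ge0).
\]
Implicit constants will depend on $A$ only through the $c_{ijk}$. Given $N>0$ and $\tau\in\R$, put
\[
\cB(L,\Lambda)=(NL)^{1/2}\Big(1+\frac\Lambda{\br\tau}\Big)^{1/2}+\br\tau^{-3}N^{1-\delta}(L\Lambda)^\delta .
\]
Since $\delta<1/2$,
\begin{equation}\label{Bgrowth}
\cB(2^jL,2^k\Lambda)\le2^{(j+k)/2}\cB(L,\Lambda)\qquad(j,k\ge0).
\end{equation}

\begin{prop}\label{prop:variance}
Let $L,N>0$, $\tau\in\R$, $g\in G$, and let $A$ be an amplitude of frequency $\Lambda$. Then, in $L^2(\gmg)$,
\begin{align}
\big\|\cE\big(L\rho^{i\tau}A(Lx,\rho,s/N);\,\cdot\,,g\big)\big\|_2&\ll Y(ga_{\log N})^{1/2}\,\cB(L,\Lambda),\label{varleft}\\
\big\|\cE\big(L\rho^{i\tau}A(Ls/N,\rho,x);\,e,\,\cdot\,\big)\big\|_2&\ll\cB(L,\Lambda).\label{varright}
\end{align}
\end{prop}

\begin{proof}
Transposition exchanges $x$ and $s$, and $q\mapsto(q^{\mathsf t})^{-1}$ is conjugation by $r_{\pi/2}$. So \eqref{varright} is \eqref{varleft} for the conjugate lattice $\Gamma^{\mathsf t}$, with $(L/N,1,e)$ in place of $(L,N,g)$, multiplied by $N$.

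To prove \eqref{varleft}, put $M=N/L$ and $z=ga_{\log N}$, and define $\Phi$ by
\[
\Phi([x,\rho\sqrt M,\sigma])=\rho^{i\tau}A(x,\rho,\sigma).
\]
By \eqref{rescale} and the invariance of $\mu$, the left side of \eqref{varleft} is $L\|\cE(\Phi;\cdot,z)\|_2$. By unfolding,
\[
\|\cE(\Phi;\cdot,z)\|_2^2=\cE(Q;z,z),\qquad Q(q)=\int_G\Phi(yq)\overline{\Phi(y)}\,d\mu(y).
\]
We must therefore show that
\begin{equation}\label{goal}
\cE(Q;z,z)\ll Y(z)\Big(M+\frac{M\Lambda}{\br\tau}+\br\tau^{-6}M^{2-2\delta}\Lambda^{2\delta}\Big).
\end{equation}

\emph{The function $Q$.} Let $q=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$, $y=[x,\rho\sqrt M,\sigma]$ and $t=a+\sigma c$. If $\Phi(yq)\overline{\Phi(y)}\ne0$, then $t>0$ and, for some $\sigma'$,
\[
h_\sigma q=[c/t,\,t,\,\sigma'],\qquad yq=\Big[x+\frac c{tM\rho^2},\ \rho t\sqrt M,\ \sigma'\Big].
\]
It follows that $1/16\le t\le16$ and $|\sigma|,|\sigma'|\le1$. Thus $c\ll M$ and $\|q\|\ll1+|c|$ on the support of $Q$. Also $Q\ll M$ by \eqref{haar}.

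When $c\ne0$ we use the coordinates $(\alpha,c,\beta)$ for $q$, where $\alpha=a/c$ and $\beta=d/c$. Then $\sigma=t/c-\alpha$ and $\sigma'=\beta-1/(tc)$. Taking $t$ as a variable in place of $\sigma$,
\[
Q(q)=\frac M{|c|}\iiint t^{i\tau}A\Big(x+\frac c{tM\rho^2},\ \rho t,\ \beta-\frac1{tc}\Big)\,
\overline{A\Big(x,\ \rho,\ \frac tc-\alpha\Big)}\ \rho\,dt\,dx\,d\rho .
\]
Applied to the product of the two amplitudes, each of $\partial_t$ and $c\partial_c$ costs a factor $O(1+\Lambda/|c|)$, and each of $\partial_\alpha$ and $\partial_\beta$ costs $O(\Lambda)$. Integrating by parts $n$ times in $t$, we obtain for fixed $j,k,l,n\ge0$
\begin{equation}\label{Qbound}
\partial_\alpha^j\partial_\beta^k(c\partial_c)^lQ\ll\frac M{|c|}\,\Lambda^{j+k}\,\br\tau^{-n}\Big(1+\frac\Lambda{|c|}\Big)^{n+l}.
\end{equation}
By a smooth partition of unity in $c$, write $Q=Q_0+\sum_CQ_C$. Here $|c|\le2$ on the support of $Q_0$, the number $C\ll M$ is dyadic, and $C\le|c|\le4C$ on the support of $Q_C$.

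\emph{Small $c$.} By \eqref{count}, $\cE(Q_0;z,z)\ll Y(z)M$. For $C\le\Lambda$, use \eqref{count} together with \eqref{Qbound} for $n=0$ and $n=2$. This gives
\[
\sum_{C\le\Lambda}|\cE(Q_C;z,z)|\ll Y(z)M\sum_CC\min\Big(1,\frac{\Lambda^2}{C^2\br\tau^2}\Big)\ll Y(z)\frac{M\Lambda}{\br\tau}.
\]

\emph{Large $c$.} Let $C>\Lambda$. The coordinates $\alpha,\beta$ are bounded on the support of $Q_C$. Split $Q_C$ smoothly into pieces $Q_{C,j,k}$ supported where $|\Lambda\alpha-j|\le1$ and $|\Lambda\beta-k|\le1$, with integers $j,k\ll\Lambda$. Substitute
\[
q=h_{j/\Lambda}\,a_{-\log\Lambda}\ q'\ a_{\log\Lambda}\,h_{k/\Lambda}.
\]
The coordinates of $q'$ are $(\Lambda\alpha-j,\ c/\Lambda,\ \Lambda\beta-k)$. In particular its entries are $O(C/\Lambda)$, and its lower left entry has absolute value at least $C/\Lambda$. By \eqref{Qbound} with $n=6$, we can write $Q_{C,j,k}(q)=MC^{-1}\br\tau^{-6}\Phi_0(\Lambda q'/C)$, where $\Phi_0$ has bounded support and bounded derivatives. (Express the three coordinates through the three entries other than the upper right one, and insert a cutoff in that entry.)

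If $q=z^{-1}\gamma z$, then $q'=z_j^{-1}\gamma z_{-k}$ with $z_j=zh_{j/\Lambda}a_{-\log\Lambda}$. So Lemma \ref{lem:smooth} gives
\[
\cE(Q_{C,j,k};z,z)\ll\frac MC\br\tau^{-6}\Big(\frac C\Lambda\Big)^{2-2\delta}Y(z_j)^{1/2}Y(z_{-k})^{1/2}.
\]
By \eqref{Ylip}, $Y(z_j)\asymp Y(zh_\sigma a_{-\log\Lambda})$ for $|\sigma-j/\Lambda|\le1/\Lambda$. Hence $\sum_jY(z_j)^{1/2}\ll\Lambda Y(z)^{1/2}$ by Lemma \ref{lem:height}, and
\[
\cE(Q_C;z,z)\ll Y(z)\br\tau^{-6}MC^{1-2\delta}\Lambda^{2\delta}.
\]
Since $\delta<1/2$, the sum over $C\ll M$ is bounded by the last term of \eqref{goal}.
\end{proof}

We now remove the average from \eqref{varleft}. Fix a smooth $\eta$, supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. Fix also a smooth $\phi$ of integral $1$ supported in $[-\frac14,\frac14]$, and let $\tilde\phi$ be the compactly supported primitive of $2\phi(2x)-\phi(x)$. Write $\phi_L(x)=L\phi(Lx)$, and likewise $\tilde\phi_L$. Since $\phi_{2L}-\phi_L=L^{-1}(\tilde\phi_L)'$, a compactly supported Lipschitz function $\zeta$ has the uniformly convergent expansion
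\begin{equation}\label{LP}
\zeta=\zeta*\phi_{L_0}+\sum_{L=L_0,\,2L_0,\,4L_0,\dots}L^{-1}\,\zeta'*\tilde\phi_L\qquad(L_0\ge1).
\end{equation}

\begin{prop}\label{prop:pointwise}
Let $N\ge1$, $1\le\Lambda\le2N$ and $L_0\ge\br\tau$. Let $\zeta$ and $\omega$ be supported in $[-1,1]$, with $\zeta$ Lipschitz and $\omega^{(k)}\ll_k\Lambda^k$ for all $k\ge0$. Then for every $g\in G$,
\[
\cE\big(\zeta(x)\rho^{i\tau}\eta(\rho)\omega(s/N);e,g\big)\ll Y(ga_{\log N})^{1/2}\Big(\|\zeta\|_2+\frac{\|\zeta'\|_2}{L_0}\Big)\cB(L_0,\Lambda).
\]
\end{prop}

\begin{proof}
Let $L\ge\br\tau$ and $F(y)=\cE(\Phi;y,g)$, where $\Phi=L\rho^{i\tau}A(Lx,\rho,s/N)$ and $A$ is an amplitude of frequency $\Lambda$. We claim that
\begin{equation}\label{trace}
\int_{-1}^1|F(\bar h_x)|^2dx\ll Y(ga_{\log N})\,\cB(L,\Lambda)^2 .
\end{equation}
Let $V_1F(y)$ and $V_2F(y)$ be the derivatives at $t=0$ of $e^{i\tau t}F(ya_{2t})$ and of $F(yh_t)$. Multiplying $[x,\rho,s]$ on the left by $a_{-2t}$ and by $h_{-t}$, we see that applying $V_1$ or $V_2$ to $F$ amounts to applying to $\Phi$ the operator
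\[
i\tau+2x\partial_x-\rho\partial_\rho\qquad\text{or}\qquad x^2\partial_x-x\rho\partial_\rho-\rho^{-2}\partial_s .
\]
These replace $A(x,\rho,\sigma)$ by
\[
(2x\partial_1-\rho\partial_2)A\qquad\text{or}\qquad L^{-1}(x^2\partial_1-i\tau x-x\rho\partial_2)A-N^{-1}\rho^{-2}\partial_3A .
\]
Both are amplitudes of frequency $\Lambda$, because $\br\tau\le L$ and $\Lambda\le2N$. So \eqref{varleft} applies to $F$, $V_1F$, $V_2F$ and $V_2V_1F$. The Sobolev inequality on $[0,1]$, used twice, gives
\[
|F(\bar h_x)|^2\ll\sum_{j,k\in\{0,1\}}\int_0^1\!\!\int_0^1|V_2^jV_1^kF(\bar h_xa_{2t}h_s)|^2\,ds\,dt .
\]
Integrating in $x$ and using \eqref{unfold} proves \eqref{trace}.

Take $A(x,\rho,\sigma)=\phi(x)\eta(\rho)\omega(\sigma)$. Left multiplication by $\bar h_x$ translates the first coordinate, so
\[
\cE\big((\zeta*\phi_L)(x)\rho^{i\tau}\eta(\rho)\omega(s/N);e,g\big)=\int_{-1}^1\zeta(x)F(\bar h_x)\,dx .
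\]
By \eqref{trace} this is $\ll Y(ga_{\log N})^{1/2}\|\zeta\|_2\,\cB(L,\Lambda)$. The same holds with $\zeta',\tilde\phi$ in place of $\zeta,\phi$. Now sum over the terms of \eqref{LP}, using \eqref{Bgrowth}.
\end{proof}

\section{Oscillating orbit-sums}\label{sec:osc}

Let $\cU=\{\rho(1,x):|x|<\frac12,\ \frac12<\rho<2\}$. We consider the following data:
\begin{itemize}
\item an element $g\in G$ and a number $N\ge1$;
\item a norm $p$ on $\R^2$ with $p(\vv)\asymp|\vv|$;
\item smooth real functions $\psi,\varphi$ on $\R$, bounded together with each of their derivatives, with $\psi\ge0$ supported in $[-1,1]$.
\end{itemize}
Implicit constants depend on $p,\psi,\varphi$ only through these bounds. Observe that $x\mapsto\log p(1,x)$ is bounded and Lipschitz on $[-1,1]$. Put
\[
\cY=Y(ga_{\log N}),\qquad J=\log p(\vv)+\varphi(s/N),
\]
and for a bounded Borel function $f$ supported in $\cU$ define
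\[
\cS_b(f)=\cE\big(f(\vv)\psi(s/N)\one_{\{J\le b\}};e,g\big),\qquad
\cT_\lambda(f)=\cE\big(f(\vv)\psi(s/N)e^{i\lambda J};e,g\big),
\]
\[
\cI_Z(f)=\int_{-Z}^Z|\cT_\lambda(f)|\,\frac{d\lambda}{\br\lambda}.
\]
Our goal is to estimate $\cS_b$, and we begin with $\cT_\lambda$. For $K\ge1$, regularity at scale $1/K$ is measured by
\[
\|f\|_{(K)}=\sum_{j+k\le4}K^{-j-k}\|\partial_x^j\partial_\rho^kf\|_2 .
\]

\begin{prop}\label{prop:twisted}
Let $f\in C_c^\infty(\cU)$ with $\|f\|_{(K)}\le1$. For $|\lambda|\le N$ and $\Lambda=\br\lambda$,
\begin{equation}\label{Tpoint}
\cY^{-1/2}\,\cT_\lambda(f)\ll N^{1/2}K\log(2\Lambda)+(NK\Lambda)^{1/2}\log(2K)+N^{1-\delta}K^{2\delta}.
\end{equation}
For $1\le Z\le N$,
\begin{equation}\label{Tint}
\cY^{-1/2}\,\cI_Z(f)\ll N^{1/2}K\log^2(2Z)+(NKZ)^{1/2}\log(2K)+N^{1-\delta}K^{\delta}.
\end{equation}
\end{prop}

\begin{proof}
By Mellin inversion, $f=\eta(\rho)\int_\R\hat f(x,\nu)\rho^{i\nu}d\nu$. Put
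\[
m(\nu)=\|\hat f(\cdot,\nu)\|_2+K^{-1}\|\partial_x\hat f(\cdot,\nu)\|_2 .
\]
Plancherel's formula gives
\begin{equation}\label{mbound}
\int m(\nu)^2\br{\nu/K}^6\,d\nu\ll1 .
\end{equation}
We have $e^{i\lambda J}=p(1,x)^{i\lambda}\rho^{i\lambda}e^{i\lambda\varphi(s/N)}$. For each $\nu$, apply Proposition \ref{prop:pointwise} with
\[
\zeta(x)=\hat f(x,\nu)p(1,x)^{i\lambda},\quad\tau=\lambda+\nu,\quad\omega=\psi e^{i\lambda\varphi},\quad L_0=(K+\Lambda)\br{\nu/K}.
\]
Since $\|\zeta'\|_2\ll(K+\Lambda)m(\nu)$, this yields
\[
\cY^{-1/2}\,\cT_\lambda(f)\ll\int m(\nu)\,\cB(L_0,\Lambda)\,d\nu .
\]
Let $H=\min(K,\Lambda)$. From $\Lambda\le\br\tau+|\nu|$ we get $\Lambda\le\br\tau+H\br{\nu/K}$.

By the Cauchy--Schwarz inequality and \eqref{mbound}, the square of the contribution of the first term of $\cB$ is
\[
\ll N(K+\Lambda)\int\br{\nu/K}^{-4}\Big(1+\frac H{\br{\lambda+\nu}}\Big)d\nu\ll N(K+\Lambda)K\log(2H),
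\]
as one sees by splitting the integral at $|\lambda+\nu|=H$. This accounts for the first two terms of \eqref{Tpoint}, and after integration for those of \eqref{Tint}.

For the second term of $\cB$, use $L_0\Lambda\ll KH\br\tau^2\br{\nu/K}^3$. Its contribution is
\[
\ll N^{1-\delta}(KH)^\delta\,m^*(\lambda),\qquad m^*(\lambda)=\int m(\nu)\br{\nu/K}^2\br{\lambda+\nu}^{-2}\,d\nu .
\]
By \eqref{mbound} and Young's inequality, $\|m^*\|_\infty+\|m^*\|_2\ll1$. Using $H\le K$ we obtain \eqref{Tpoint}. Using $H\le\br\lambda$ we obtain \eqref{Tint}, because $\br\lambda^{\delta-1}$ is square integrable.
\end{proof}

\section{Sharp cutoffs}

Fix a compact set $\cR\subset\cU$ so large that the images of its interior, under rotations by multiples of $\pi/4$ combined with dilations by integer powers of $2$, cover $\PP$. Fix $f_*\in C_c^\infty(\cU)$, nonnegative and equal to $1$ on a compact neighborhood $\cR'$ of $\cR$. We keep the data of \S\ref{sec:osc}. The next lemma is a form of Esseen's smoothing inequality.

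\begin{lem}\label{lem:esseen}
If $f$ is bounded and supported in $\cR'$, then for all $Z\ge1$ and $b\in\R$,
\[
\cS_b(f)\ll\cI_Z(f)+\big(N/Z+\cI_Z(f_*)\big)\sup|f| .
\]
\end{lem}

\begin{proof}
Since $J$ is bounded for $\vv\in\cU$, we have $\one_{\{J\le b\}}=\one_I(J)$ there, for an interval $I$ of bounded length. Let $k\ge0$ be a Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$. Put $k_Z(t)=Zk(Zt)$ and $k^+=k*\br{\cdot}^{-2}$. Then $k^+(t)\asymp\br t^{-2}$, so
\[
|\one_I-\one_I*k_Z|(t)\ll\sum_{b'\in\partial I}k^+(Z(t-b')).
\]
By Fourier inversion, $\one_I*k_Z$ contributes $O(\cI_Z(f))$ to $\cS_b(f)$. The remaining test function is dominated by a multiple of $\sup|f|\sum_{b'}\Phi_{b'}$, where
\[
\Phi_{b'}=f_*(\vv)\psi(s/N)k^+(Z(J-b')).
\]
Its contribution is therefore $\ll\sup|f|\sum_{b'}\big(|\cE(\Phi_{b'};e,g)|+\int\Phi_{b'}\,d\mu\big)$. The integrals are $O(N/Z)$, since $\rho\,\partial_\rho J=1$. By Fourier inversion again,
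\[
\cE(\Phi_{b'};e,g)\ll Z^{-1}\int_{-Z}^Z|\cT_\lambda(f_*)|\,d\lambda\ll\cI_Z(f_*).\qedhere
\]
\end{proof}

Let $\chi\ge0$ be a smooth function on $\R^2$ of integral $1$, supported in the unit disc and so close to $0$ that $\cR+t\supp\chi\subset\cR'$ for $0\le t\le1$. Put $\chi_K(\vv)=K^2\chi(K\vv)$ for dyadic $K$, and $\chi_{1/2}=0$. If $\supp f\subset\cR$ and $\|f\|_\theta\le1$, the functions $f_K=f*(\chi_K-\chi_{K/2})$ satisfy the usual estimates
\begin{equation}\label{holder}
f=\sum_{K\le\sqrt N}f_K+O(N^{-\theta/2}),\qquad\sup|f_K|+\|f_K\|_{(K)}\ll K^{-\theta}.
\end{equation}
By \eqref{trivial}, the remainder contributes $O(N^{1-\theta/2})$ to $\cS_b(f)$ and to $\cT_\lambda(f)$. We also fix a smooth $\psi_0\ge0$, supported in $[-\frac34,\frac34]$ and equal to $1$ on $[-\frac12,\frac12]$.

\begin{prop}\label{prop:local}
We have $\cS_b(f)\ll N^{1-\kappa}\cY^\kappa$, uniformly in $b$, in each of the following cases.
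\begin{enumerate}
\item[(a)] $\supp f\subset\cR$, $\|f\|_\theta\le1$ and $\kappa=\min(\theta/2,\delta_\Gamma,1/3)$.
\item[(b)] $f=f^\circ\one_\cC$, where $f^\circ\ge0$ is a fixed smooth function supported in $\cR$, the set $\cC$ is compact and convex, $0<\kappa\le\delta_\Gamma$ and $\kappa<1/3$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\delta=\kappa$. \emph{Assume first that $\cY\le100$.}

In case (a), apply Lemma \ref{lem:esseen} to each $f_K$ in \eqref{holder}, with
\[
Z=\min\big((N/K)^{1/3},\ N^{1/2}/K\big).
\]
Then $(NKZ)^{1/2}+N/Z\ll N^{2/3}K^{1/3}+N^{1/2}K$, and $N^{2/3}K^{1/3}\le N^{1-\kappa}K^\kappa$. Using \eqref{Tint} for $f_K$ and for $f_*$, and $\theta\ge2\kappa$, we find
\[
\cS_b(f_K)\ll N^{1/2}K^{1-2\kappa}\log^2\big(2\sqrt N/K\big)+N^{1-\kappa}K^{-\kappa}\log(2K).
\]
As $0<\kappa\le1/3$, each term has sum $O(N^{1-\kappa})$ over dyadic $K\le\sqrt N$.

In case (b), let $Z$ be the largest dyadic number not exceeding $N^{1/3}$. Let $\cC^+$ and $\cC^-$ be the outer and inner parallel sets of $\cC$ at distance $1/Z$. They are convex. The functions $f^\pm=f^\circ\cdot(\one_{\cC^\pm}*\chi_Z)$ satisfy $f^-\le f\le f^+$ and $\int(f^+-f^-)\ll1/Z$. Hence
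\[
|\cS_b(f)|\le\max_\pm|\cS_b(f^\pm)|+O(N/Z).
\]
Now $f^\pm$ is the sum over dyadic $K\le Z$ of $f^\circ\cdot(\one_{\cC^\pm}*(\chi_K-\chi_{K/2}))$. For $K>1$ this function is supported within distance $2/K$ of $\partial\cC^\pm$, thus on a set of area $O(1/K)$. So its norm $\|\cdot\|_{(K)}$ is $O(K^{-1/2})$ for every $K$. Summing \eqref{Tint} over $K$ and applying Lemma \ref{lem:esseen} to $f^\pm$ gives
\[
\cS_b(f^\pm)\ll N^{2/3}\log^2(2N)+N^{1-\delta}\ll N^{1-\kappa}.
\]

\emph{Now let $\cY>100$.} By \eqref{trivial} we may assume $\cY\le N$. As in \cite{St}, we cut the horocycle into pieces of lengths adapted to the cusp. Let $z=ga_{\log N}$, choose $\vw=(w_1,w_2)\in z^{-1}W$ with $|\vw|^2=1/\cY$, and put
\[
\ell(\sigma)=(w_1+\sigma w_2)^2+1/N .
\]
On $[-2,2]$, both $\ell$ and $|\ell'|$ are at most $6/\cY<1/10$. Define $\sigma_0=-1$, $\ell_k=\ell(\sigma_k)$ and $\sigma_{k+1}=\sigma_k+\ell_k/2$, stopping once $\sigma_k>1$. We have $\ell\asymp\ell_k$ on $[\sigma_k-\ell_k,\sigma_k+\ell_k]$, so these intervals have bounded overlap. The functions $\psi_0((\sigma-\sigma_k)/\ell_k)$ have sum at least $1$ on $[-1,1]$. Dividing by this sum, we can write
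\[
\psi(\sigma)=\sum_k\tilde\psi_k\big((\sigma-\sigma_k)/\ell_k\big),
\]
where the $\tilde\psi_k\ge0$ are supported in $[-1,1]$ and have uniformly bounded derivatives.

The $k$-th term contributes a quantity of the form $\cS_b(f)$, for the data
\[
g_k=gh_{-N\sigma_k},\qquad N_k=N\ell_k\ge1,\qquad p,\qquad\tilde\psi_k,\qquad\varphi(\sigma_k+\ell_k\,\cdot\,).
\]
If $N_k<2$, it is $O(1)$ by \eqref{trivial}. Otherwise consider $z_k=g_ka_{\log N_k}=zh_{-\sigma_k}a_{\log\ell_k}$. The set $z_k^{-1}W$ contains the vector
\[
\big(\ell_k^{-1/2}(w_1+\sigma_kw_2),\ \ell_k^{1/2}w_2\big),
\]
whose length is between $1/\sqrt2$ and $\sqrt2$. By \eqref{det}, $Y(z_k)\le2$, and the first part of the proof applies. In both cases the contribution is $O(N_k^{1-\kappa})$. Since $2\kappa<1$,
\[
\cS_b(f)\ll N^{1-\kappa}\sum_k\ell_k^{1-\kappa}\ll N^{1-\kappa}\int_{-2}^2|w_1+\sigma w_2|^{-2\kappa}d\sigma\ll N^{1-\kappa}\cY^\kappa .\qedhere
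\]
\end{proof}

The sums which arise from norm balls are
\[
\cF_p(f,t;g)=\cE\big(f(\vv)\one_{\{|s|p(\vv)\le t\}};e,g\big).
\]
Fix a smooth $\psi_1\ge0$, supported in $[-1,1]$, such that $\sum_{j\in\Z}\psi_1(2^{-j}s-2)=1$ for $s>0$. Let $N\ge1$ and $0<t\le N$. Inserting this partition of unity for each sign of $s$, and using \eqref{trivial} for $j<0$, we get
\begin{equation}\label{dyadic}
\cF_p(f,t;g)=\sum_\pm\ \sum_{M\ll N\ \mathrm{dyadic}}\cS^{\pm,M}_{\log(t/M)}(f)+O(\sup|f|).
\end{equation}
Here $\cS^{\pm,M}_b$ is formed with $gh_{\mp2M}$ and $M$ in place of $g$ and $N$, and with
\begin{equation}\label{phase}
\psi(\sigma)=\psi_1(\pm\sigma),\qquad\varphi(\sigma)=\log(2\pm\sigma)\quad\text{for }|\sigma|\le1 .
\end{equation}
The corresponding height is $Y(ga_{\log M}h_{\mp2})\asymp Y(ga_{\log M})$. For $t\le0$ we simply have $\cF_p(f,t;g)\ll\sup|f|$.

\begin{cor}\label{cor:F}
In both cases of Proposition \ref{prop:local}, for $N\ge1$ and $t\le N$,
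\[
\cF_p(f,t;g)\ll N^{1-\kappa}\,Y(ga_{\log N})^\kappa .
\]
\end{cor}

\begin{proof}
By \eqref{Ylip}, $Y(ga_{\log M})\ll(N/M)Y(ga_{\log N})$. So the terms of \eqref{dyadic} are $\ll M^{1-2\kappa}N^\kappa Y(ga_{\log N})^\kappa$, and we sum a geometric series.
\end{proof}

\section{Proof of Theorems \ref{thm:cocompact} and \ref{thm:general}}\label{sec:proof}

\subsection{The norm estimate}
We recall the argument of \cite[\S2]{MW}. Suppose that $\gamma g=qh_s$, and let $\vu=g\ve$ and $\vv=q\ve=\gamma\vu$. The second row of $g^{-1}$ is $(-u_2,u_1)$, so $\gamma=qg^{-1}+s\,\vv\,(-u_2,u_1)$. Hence
\begin{equation}\label{norm}
\big|\,\|\gamma\|-|s|\,(\vv\star\vu)\,\big|\le\|qg^{-1}\| .
\end{equation}
Let $f\ge0$ be bounded and supported in $\cR$. Take $g=\Psi(\vu)$ and $p(\vv)=(\vv\star\vu)/|\vu|$. This is a norm, and $p(\vv)\asymp|\vv|$ uniformly in $\vu$. If $\gamma g=[x,\rho,s]$ with $\vv\in\cR$, then \eqref{norm} with $q=[x,\rho,0]$ shows that $\|\gamma\|/|\vu|$ and $|s|p(\vv)$ differ by at most $D=c(1+|\vu|^{-2})$, for a constant $c$. Thus $\sum_{\gamma\in\Gamma_T}f(\gamma\vu)$ lies between the two sums defined by $|s|p(\vv)\le T/|\vu|\pm D$. The integral of $f(\vv)\one_{\{|s|p(\vv)\le t\}}$ is $2\max(t,0)\int f/p$. Therefore
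\begin{equation}\label{sandwich}
E_{f,\vu}(T)\ll\sum_\pm\big|\cF_p\big(f,\ T/|\vu|\pm D;\ \Psi(\vu)\big)\big|+D\sup f .
\end{equation}

\subsection{Partition of unity}\label{sec:partition}
Theorem \ref{thm:cocompact} is the case $Y=1$ of Theorem \ref{thm:general}, which we now prove. Taking positive and negative parts, we may assume that $f\ge0$, and in the H\"older case that $\|f\|_\theta\le1$. By the choice of $\cR$, there is a smooth $f^\circ\ge0$ supported in $\cR$ such that
\[
\sum_{\varrho\in2^\Z}\ \sum_{k}f^\circ(\varrho^{-1}k^{-1}\vv)=1\qquad(\vv\in\PP),
\]
where $k$ runs over the eight rotations by multiples of $\pi/4$. After a change of variables, the term $(\varrho,k)$ contributes $E_{f',\vu'}(T)$ to $E_{f,\vu}(T)$, where
\[
f'(\vv)=f^\circ(\vv)f(\varrho k\vv),\qquad\vu'=\varrho^{-1}k^{-1}\vu,
\]
and where the lattice and the norm are conjugated by $k$. The height for the conjugate lattice is $g\mapsto Y(kg)$. Up to a bounded factor, $f'$ is as in Proposition \ref{prop:local}, and it vanishes unless $r(f)\ll\varrho\ll R(f)$.

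For such $\varrho$, the hypothesis $T\ge D_0$ gives $1+|\vu'|^{-2}\ll T/|\vu'|$. So we may apply \eqref{sandwich} and Corollary \ref{cor:F} with $N$ a large constant times $T/|\vu'|=T\varrho/|\vu|$. By \eqref{Ylip}, the height which occurs is
\[
\asymp Y\big(\Psi(\vu/|\vu|)\,a_{\log(T|\vu|/\varrho)}\big)\ll\frac{R(f)}\varrho\,\xi .
\]
We conclude that
\[
E_{f',\vu'}(T)\ll\Big(\frac\varrho{R(f)}\Big)^{1-2\kappa}\Big(\frac{TR(f)}{|\vu|}\Big)^{1-\kappa}\xi^\kappa+\frac{\varrho^2}{|\vu|^2},
\]
the constant part of $D$ being absorbed by the first term because $N\ge1$. Summing over $\varrho\ll R(f)$ completes the proof.\qed

\begin{proof}[Proof of Corollaries \ref{cor:scaling} and \ref{cor:SL2Z}]
Apply Theorem \ref{thm:general} to the vector $T^{-\alpha}\vu$, for which $D_0\ll T^{|\alpha|}$, and divide by $T^{1+\alpha}$. With constants depending on $f$ and $\vu$, the error is
\[
\ll(\xi/T^{1+\alpha})^\kappa+T^{\alpha-1},\qquad\xi\asymp Y\big(\Psi(\vu/|\vu|)a_t\big),\quad t=(1-\alpha)\log T .
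\]
This gives Corollary \ref{cor:scaling}. If $\vu$ has $\beta$-diophantine slope, then $|\det(\vu,\vw)|\gg|\vw|^{1-\beta}$ for nonzero $\vw\in\Z^2$. Hence
\[
\big|a_{-t}\Psi(\vu/|\vu|)^{-1}\vw\big|\gg\max\big(e^{-t/2}|\vw|,\ e^{t/2}|\vw|^{1-\beta}\big)\ge e^{t(1/\beta-1/2)} .
\]
So $\xi\ll T^{(1-\alpha)(1-2/\beta)}$, and Corollary \ref{cor:SL2Z} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

In this section constants may depend on the initial point. By \eqref{trivial} and \eqref{norm}, applied to finitely many rotated and dilated copies of $\cR$,
\begin{equation}\label{few}
\#\{\gamma\in\Gamma_T:\gamma\vu\in\cA\}\ll T\qquad(T\ge1).
\end{equation}

For (1) we use the classical lower bound of numerical integration. Let $f(\vv)$ be the $\theta$-th power of the distance from $\vv$ to $\Gamma_T\vu\cup(\R^2\smallsetminus\cA)$. Then $\supp f\subset\cA$, $\|f\|_\theta\ll1$, and the sum of $f$ over $\Gamma_T\vu$ is zero. By \eqref{few}, $f\gg T^{-\theta/2}$ on a set of at least half the area of $\cA$. So $|E_{f,\vu}(T)|\gg T^{1-\theta/2}$.

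For (2), let $\delta=\delta_\Gamma<1/2$. Then $\lambda_1=\delta(1-\delta)$ is an eigenvalue. Let $F_0$ be a real normalized eigenfunction, viewed as a right $\mathrm{SO}(2)$-invariant function on $\gmg$. It is real analytic and nonconstant. So there is a real, right $\mathrm{SO}(2)$-invariant $\tilde f\in C_c^\infty(G)$ with
\[
\int_G\tilde f\,d\mu=0,\qquad\int_G\tilde fF_0\,d\mu\ne0,
\]
supported so close to $\mathrm{SO}(2)$ that $q\ve\in\cA$ for all $q\in\supp\tilde f$. Fix an even smooth $\psi\ge0$ supported in $[-1,1]$ with $\psi(0)>0$, and put
\[
F(g)=\sum_\gamma\tilde f(\gamma g),\qquad I_N(g)=\int\psi(s/N)F(gh_s)\,ds .
\]

We first show that
\begin{equation}\label{omega}
\limsup_{N\to\infty}N^{\delta-1}|I_N(g)|>0\quad\text{for almost every }g .
\end{equation}
The projection of $F$ to the irreducible representation generated by $F_0$ is a nonzero multiple of $F_0$. The matrix coefficient of $F_0$ at $h_s$ is the spherical function
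\[
\frac1{2\pi}\int_0^{2\pi}|h_sr_\vartheta\ve|^{-2\delta}d\vartheta\gg\br s^{-2\delta}.
\]
Hence $\|I_N\|_2\gg N^{1-\delta}$. On the other hand, $F$ is smooth, compactly supported and of mean zero. For such $F$, the theorems of Burger \cite[Theorem 2]{Bu} and Str\"ombergsson \cite[Theorem 1]{St} (see also \cite[\S5]{MW}) give, uniformly in $g$,
\[
\int_{-S}^SF(gh_s)\,ds\ll S^{1-\delta}\,Y(ga_{\log S})^\delta\qquad(S\ge1).
\]
By partial integration and \eqref{Ylip}, $N^{2\delta-2}I_N(g)^2\ll Y(ga_{\log N})^{2\delta}$. The right side is integrable, with a distribution independent of $N$. So the functions $N^{2\delta-2}I_N^2$ are uniformly integrable, and their integrals are bounded below. Consequently the limit superior in \eqref{omega} is positive on a set of positive measure. This set is invariant under the horocycle flow, because $I_N(gh_t)-I_N(g)\ll|t|$. Ergodicity of the flow gives \eqref{omega}.

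Fix $g$ as in \eqref{omega} and let $\vu=g\ve$. Almost every $\vu$ arises in this way. The formula $f(q\ve)=\int\tilde f(qh_s)\,ds$ defines a smooth function of integral zero supported in $\cA$. If $\tilde f(\gamma gh_s)\ne0$, then $|s|=\|\gamma\|/(\gamma\vu\star\vu)+O(1)$ by \eqref{norm}. Together with \eqref{few}, this gives
\[
I_N(g)+O(1)=\sum_\gamma f(\gamma\vu)\,\psi\Big(\frac{\|\gamma\|}{N\,(\gamma\vu\star\vu)}\Big)=\int_0^\infty\sum_{\gamma\in\Gamma_{tN}}f_t(\gamma\vu)\,dt,
\]
where
\[
f_t(\vv)=-\frac{f(\vv)}{\vv\star\vu}\,\psi'\Big(\frac t{\vv\star\vu}\Big).
\]
The functions $f_t$ are uniformly Lipschitz, and vanish for $t$ larger than some $t_0$. The integral over $t$ of the corresponding main terms is a multiple of $\int f\,d\vv=0$. Therefore
\[
I_N(g)\ll1+\int_0^{t_0}\cD_\theta(\vu,tN)\,dt ,
\]
and $\cD_\theta(\vu,T)=o(T^{1-\delta})$ would contradict \eqref{omega}.\qed

\section{Proof of Theorem \ref{thm:typical}}

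The lower bound in (1) follows from Theorem \ref{thm:lower}. For the upper bounds, fix $0<\delta<\kappa_0$, so that $2\delta<\theta$. It is enough to obtain the exponent $1-\delta+\vre$. By \S\ref{sec:partition}, where now only finitely many terms occur, we may restrict to functions in
\[
\mathcal H=\{f\ge0:\ \supp f\subset\cR,\ \|f\|_\theta\le1\}.
\]
We use the data of \S\ref{sec:osc}, with $\psi,\varphi$ given by \eqref{phase}. Put
\[
\cN_{K,\lambda}(g)=\sup\big\{|\cT_\lambda(f)|:\ f\in C_c^\infty(\cU),\ \|f\|_{(K)}\le1\big\}.
\]
If $K\le\sqrt N$, then $N^{1/2}K\le N^{1-\delta}K^{2\delta}$. So for $|\lambda|\le N$, \eqref{Tpoint} gives
\begin{equation}\label{Npoint}
\cN_{K,\lambda}(g)\ll\cY^{1/2}\big(1+\br\lambda/K\big)^{1/2}N^{1-\delta}K^{2\delta}\log(2N).
\end{equation}

\subsection{Averaging over the radius}
Let $f\in\mathcal H$. By \eqref{holder} and \eqref{Npoint},
\[
\cT_\lambda(f)\ll\cY^{1/2}\br\lambda^{1/2}N^{1-\delta}\log(2N)\qquad(|\lambda|\le N),
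\]
while $\cT_\lambda(f)\ll N$ for all $\lambda$ by \eqref{trivial}. Let $B$ be a bound for $|J|$ on $\cU\times\R$. For $|b|\le B+1$ we have $\one_{\{J\le b\}}=\one_{[0,2B+1]}(b-J)$. Plancherel's formula in $b$ then gives
\[
\int_{-B-1}^{B+1}|\cS_b(f)|^2\,db\ll\int_\R|\cT_\lambda(f)|^2\frac{d\lambda}{\br\lambda^2}\ll\cY N^{2-2\delta}\log^3(2N).
\]
As $\cS_b(f)$ is constant on $b>B$ and zero on $b<-B$, the same bound holds for the integral over any interval of length $1$.

Let $X$ be large in terms of $\vu$; for bounded $X$, assertion (2) follows from \eqref{few}. For $T\in[X,2X]$, \eqref{sandwich} and \eqref{dyadic} bound $E_{f,\vu}(T)$ by a constant plus $O(\log X)$ terms $|\cS_b^{\pm,M}(f)|$. Here $M\ll X$, the parameter $b=\log((T/|\vu|\pm D)/M)$ ranges over an interval of bounded length, and $db\asymp dT/X$. By hypothesis the heights $Y(\Psi(\vu)a_{\log M})$ are $O(X^\vre)$. This proves (2).

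\subsection{Averaging over the initial point}
On average over $g$, the factor $(1+\br\lambda/K)^{1/2}$ in \eqref{Npoint} can be removed.

\begin{lem}\label{lem:average}
For $1\le K\le\sqrt N$ and $|\lambda|\le N$,
\[
\int_{\gmg}\cN_{K,\lambda}\,d\mu\ll N^{1-\delta}K^{2\delta}\log(2N).
\]
\end{lem}

\begin{proof}
Put $\Lambda=\br\lambda$. If $\Lambda\le K$, use \eqref{Npoint} and the integrability of $Y^{1/2}$. Assume $\Lambda>K$. A function $f\in C_c^\infty(\cU)$ with $\|f\|_{(K)}\le1$ can be written as
\[
f=\psi_0(x)\eta(\rho)\int_{\R^2}c(k)\,e^{ik_1x}\rho^{ik_2}\,dk,\qquad\int|c(k)|^2\br{k/K}^8dk\ll1 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{NCS}
\cN_{K,\lambda}(g)^2\ll\int_{\R^2}\br{k/K}^{-8}\,|\cE(\Phi_k;e,g)|^2\,dk ,
\end{equation}
where $\Phi_k=\zeta(x)\rho^{i\tau}\eta(\rho)\omega(s/N)$ with
\[
\zeta(x)=\psi_0(x)e^{ik_1x}p(1,x)^{i\lambda},\qquad\tau=\lambda+k_2,\qquad\omega=\psi e^{i\lambda\varphi}.
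\]

Let $\Lambda'=\Lambda+|k|$. Since $\zeta\ll1$ and $\zeta'\ll\Lambda'$, the expansion \eqref{LP} with $L_0=\Lambda'$ gives $\zeta=\sum_{j\ge0}2^{-j}\zeta_j$, where $\zeta_j$ is supported in $[-1,1]$ and $\zeta_j^{(n)}\ll_n(2^j\Lambda')^n$. By \eqref{varright}, the function
\[
F_{j,L}(g)=\cE\big(\zeta_j(x)\rho^{i\tau}\eta(\rho)\phi_L(s/N);e,g\big)
\]
has $\|F_{j,L}\|_2\ll\cB(L,2^j\Lambda')$, and the same is true with $\tilde\phi$ in place of $\phi$.

Replacing $\phi_L$ by $\omega*\phi_L$ turns $F_{j,L}(g)$ into $\int\omega(\sigma)F_{j,L}(gh_{-N\sigma})\,d\sigma$. By the spectral theorem for the horocycle flow, this multiplies the $L^2$ norm by at most $\|\hat\omega\|_\infty$, where $\hat\omega(t)=\int\omega(\sigma)e^{-it\sigma}d\sigma$. Likewise, replacing $\tilde\phi_L$ by $\omega'*\tilde\phi_L$ costs at most $\|\widehat{\omega'}\|_\infty$. Since $|\varphi''|\ge1/9$ on $[-1,1]$, van der Corput's second derivative test gives
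\[
\|\hat\omega\|_\infty\ll\Lambda^{-1/2},\qquad\|\widehat{\omega'}\|_\infty\ll\Lambda^{1/2}.
\]
Expand $\omega$ by \eqref{LP} with $L_0=\Lambda$, and sum over $j$ and $L$ using \eqref{Bgrowth}. The result is $\|\cE(\Phi_k;e,\cdot)\|_2\ll\Lambda^{-1/2}\cB(\Lambda,\Lambda')$.

We have $\Lambda'\ll\br\tau+K\br{k/K}$ and $\Lambda^{2\delta-1}\le K^{2\delta-1}$. Hence
\[
\|\cE(\Phi_k;e,\cdot)\|_2^2\ll\br{k/K}\Big(N+\frac{NK}{\br{\lambda+k_2}}+\frac{N^{2-2\delta}K^{4\delta-1}}{\br{\lambda+k_2}^5}\Big).
\]
Inserting this in \eqref{NCS} gives $\|\cN_{K,\lambda}\|_2^2\ll NK^2\log(2K)+N^{2-2\delta}K^{4\delta}$, which implies the lemma.
\end{proof}

Apply Lemma \ref{lem:esseen} with $Z=N$ to each term of \eqref{holder}. This gives
\[
\sup_{f\in\mathcal H,\ b\in\R}|\cS_b(f)|\ll N^{1-\theta/2}+\sum_{K\le\sqrt N}K^{-\theta}\int_{-N}^N\big(\cN_{K,\lambda}(g)+\cN_{1,\lambda}(g)\big)\frac{d\lambda}{\br\lambda}.
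\]
Integrate over $g$ using Lemma \ref{lem:average}, and sum over the terms of \eqref{dyadic}. We find that the maximal function
\[
\cF^*_{p,N}(g)=\sup_{f\in\mathcal H,\ t\le N}|\cF_p(f,t;g)|
\]
satisfies, uniformly in $p$,
\begin{equation}\label{maximal}
\int_{\gmg}\cF^*_{p,N}\,d\mu\ll N^{1-\delta}\log^2(2N).
\end{equation}

It remains to deal with the fact that the norm $p$ in \eqref{sandwich} depends on the direction of $\vu$. Let $\vu$ range over a fixed compact annulus $\cA'$ centered at the origin, let $X$ be a large dyadic number, and put
\[
\cD^*(\vu)=\sup_{f\in\mathcal H,\ T\le X}|E_{f,\vu}(T)| .
\]
Divide $\cA'$ into equal sectors $\Sigma$ of angle $\asymp X^{-1/2}$. Let $r_\vartheta\ve$ be any of the directions of $\Sigma$, and set $p(\vv)=\vv\star r_\vartheta\ve$. Consider
\[
\Omega_\Sigma=\big\{\Psi(\vu)h_{s_0}:\ \vu\in\Sigma,\ |s_0|\le X^{1/2}\big\}.
\]
On this set $d\mu=d\vu\,ds_0$, so $\mu(\Omega_\Sigma)\asymp1$. If $g=\Psi(\vu)h_{s_0}\in\Omega_\Sigma$ and $\gamma g=[x,\rho,s]$ with $\vv\in\cR$, then by \eqref{norm}
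\[
\|\gamma\|/|\vu|=|s|\,p(\vv)\big(1+O(X^{-1/2})\big)+O(X^{1/2}).
\]
For $T\le X$, the proof of \eqref{sandwich} therefore applies to $g$ and $p$, with $D\asymp X^{1/2}$. It gives $\cD^*(\vu)\ll\cF^*_{p,N}(g)+X^{1/2}$ for some $N\asymp X$.

Let $t=\frac12\log X$. The set $a_{-t}r_{-\vartheta}\,\Omega_\Sigma\,a_t$ lies in a compact set independent of $X$ and $\Sigma$. Apply \eqref{unfold}, with $y=r_\vartheta a_t$, to the function $\cF^*_{p,N}(\,\cdot\,a_{-t})$. With \eqref{maximal}, this yields
\[
\frac1{|\Sigma|}\int_\Sigma\cD^*(\vu)\,d\vu\ll Y(r_\vartheta a_t)\,X^{1-\delta}\log^2X .
\]
Take square roots and use the Cauchy--Schwarz inequality on the left. Then average over the directions $\vartheta$ of $\Sigma$, and sum over $\Sigma$. By Lemma \ref{lem:height},
\[
\int_{\cA'}\cD^*(\vu)^{1/2}\,d\vu\ll X^{(1-\delta)/2}\log X .
\]
So the set of $\vu\in\cA'$ with $\cD^*(\vu)>X^{1-\delta+\vre}$ has measure $\ll X^{-\vre/2}\log X$. This is summable over dyadic $X$. By the Borel--Cantelli lemma, almost every $\vu$ satisfies $\sup_{f\in\mathcal H}|E_{f,\vu}(T)|\le(2T)^{1-\delta+\vre}$ for all large $T$. Letting $\delta\to\kappa_0$ and $\vre\to0$ along sequences proves (1).\qed

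\begin{thebibliography}{CCLR}

\bibitem[BR]{BR} J. Bernstein and A. Reznikov, \emph{Sobolev norms of automorphic functionals}, Int. Math. Res. Not. (2002), no. 40, 2155--2174.

\bibitem[Bu]{Bu} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990), 779--803.

\bibitem[Ch]{Ch} F. Chamizo, \emph{Some applications of large sieve in Riemann surfaces}, Acta Arith. 77 (1996), 315--337.

\bibitem[CCLR]{CCLR} D. Chatzakos, G. Cherubini, S. Lester and M. S. Risager, \emph{The hyperbolic circle problem over Heegner points}, arXiv:2506.13883.

\bibitem[CD]{CD} D. Chatzakos and P. Dimakis, \emph{Square root cancellation in the hyperbolic lattice counting problem over cocompact groups}, arXiv:2609.33829.

\bibitem[FF]{FF} L. Flaminio and G. Forni, \emph{Invariant distributions and time averages for horocycle flows}, Duke Math. J. 119 (2003), 465--526.

\bibitem[GW]{GW} A. Gorodnik and B. Weiss, \emph{Distribution of lattice orbits on homogeneous varieties}, Geom. Funct. Anal. 17 (2007), 58--115.

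\bibitem[I]{I} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[K]{K} D. Kelmer, \emph{Approximation of points in the plane by generic lattice orbits}, J. Mod. Dyn. 11 (2017), 143--153.

\bibitem[L]{L} F. Ledrappier, \emph{Distribution des orbites des r\'eseaux sur le plan r\'eel}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 61--64.

\bibitem[Ma]{Ma} C. Matheus, \emph{Some quantitative versions of Ratner's mixing estimates}, arXiv:1312.1161.

\bibitem[MS]{MS} F. Maucourant and B. Schapira, \emph{Distribution of orbits in $\R^2$ of a finitely generated group of $\SL(2,\R)$}, arXiv:1204.5158.

\bibitem[MW]{MW} F. Maucourant and B. Weiss, \emph{Lattice actions on the plane revisited}, Geom. Dedicata 157 (2012), 1--21; arXiv:1001.4924.

\bibitem[N1]{N1} A. Nogueira, \emph{Orbit distribution on $\R^2$ under the natural action of $\SL(2,\Z)$}, Indag. Math. 13 (2002), 103--124.

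\bibitem[N2]{N2} A. Nogueira, \emph{Lattice orbit distribution on $\R^2$}, Ergodic Theory Dynam. Systems 30 (2010), 1201--1214.

\bibitem[P]{P} M. Pollicott, \emph{Rates of convergence for linear actions of cocompact lattices on the complex plane}, Integers 11B (2011), A12.

\bibitem[Ra]{Ra} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987), 267--288.

\bibitem[St]{St} A. Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. 7 (2013), 291--328.

\bibitem[V]{V} M. Voskou, \emph{Square-root cancellation in three hyperbolic counting problems via maximal estimates}, arXiv:2611.26738.

\end{thebibliography}
\end{document}
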